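# Positive non-clashing teaching of balls is triple-exponential in treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalopin, Chepoi, Mc Inerney and Ratel proved that computing the positive non-clashing teaching dimension of the balls of a graph needs time double-exponential in the vertex cover number, and hence in the treedepth $t$. They asked whether the problem is tractable for treedepth. We show that it is, and that the optimal dependence on $t$ is triple-exponential: $2^{2^{2^{\Theta(t^2)}}}$ in general and $2^{2^{2^{\Theta(t)}}}$ on graphs of diameter 3. The lower bounds use a hypothesis much weaker than ETH. We also prove NP-completeness on graphs of constant pathwidth and constant feedback vertex number.

## 1. Introduction

Let $\mathcal C$ be a finite family of sets, called *concepts*. A positive teaching map assigns a set $T(C)\subseteq C$ to each $C\in\mathcal C$. Distinct concepts $C,C'$ *clash* if $T(C)\subseteq C'$ and $T(C')\subseteq C$. A *$k$-solution* is a map with no clash and with $|T(C)|\le k$ for all $C$. The least such $k$ is the positive non-clashing teaching dimension [4].

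The problem B-NCTD⁺ asks, given an $n$-vertex graph $G$ and $k\ge1$, whether the family $\mathcal B(G)$ of all balls $B_r(v)$ has a $k$-solution.

We write $\exp_2(x)=2^{2^x}$ and $\exp_3(x)=2^{2^{2^x}}$. The treedepth $t$ of $G$ is the least depth of an *elimination forest*, that is, a rooted forest on $V(G)$ in which every edge of $G$ joins an ancestor to a descendant.

### Previous results

- Chalopin, Chepoi, Mc Inerney and Ratel [1] solve B-NCTD⁺ in time $\exp_2(O(\mathrm{vc}))\,n^{O(1)}$, where vc is the vertex cover number. Their main theorem excludes, under ETH, time $\exp_2(o(\mathrm{vc}))\,n^{O(1)}$ and kernels with $2^{o(\mathrm{vc})}$ vertices, even at diameter 3. Since $t\le \mathrm{vc}+1$, these lower bounds hold for treedepth, where they are the best I know of. They leave tractability open for treedepth, treewidth and feedback vertex number.
- Ganian, Khazaliya, Mc Inerney and Rocton [2] extend fixed-parameter tractability to vertex integrity. For the more general problem in which a subfamily of balls is part of the input, they prove W[1]-hardness for pathwidth, feedback vertex number and $k$ combined.
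- Bhore, Khazaliya and Mc Inerney [3] prove fixed-parameter tractability for treedepth when all balls have radius 1. They list arbitrary radii as open [3, Table 1]. The later paper [5] concerns radius 1 in planar graphs.

### New results

**Theorem 1.** Given a graph of treedepth $t$, any family of its balls of radius at most $\rho$, and $k$, one can decide whether a $k$-solution exists in time $\exp_2\big((\rho+2)^{O(t)}\big)\,n^{O(1)}$. In particular, B-NCTD⁺ is solvable in time $\exp_3(O(t^2))\,n^{O(1)}$, and in time $\exp_3(O(t))\,n^{O(1)}$ on graphs of bounded diameter.

**Theorem 2.** There are three polynomial-time reductions from 3-SAT to B-NCTD⁺. They map a formula of length $N$ to a connected graph with, respectively,

- (a) diameter at most 3 and treedepth $O(\log\log N)$;
- (b) treedepth $O(\sqrt{\log\log N})$;
- (c) pathwidth $O(1)$, feedback vertex number $O(1)$ and diameter $O(\log N)$.

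Refutations of ETH have recently been reported (see [6, 7]), and we do not use it. Our strongest assumption is:

> **(H)** 3-SAT cannot be solved in time $\exp_2\big((\log N)^{o(1)}\big)$.

Hypothesis (H) holds if 3-SAT has no $2^{N^{o(1)}}$-time algorithm, which is what the double-exponential bound of [1] actually needs.

**Corollary 3.**

1. Under (H), B-NCTD⁺ has no $\exp_3(o(t^2))\,n^{O(1)}$-time algorithm, and no $\exp_3(o(t))\,n^{O(1)}$-time algorithm at diameter 3. Thus both bounds for B-NCTD⁺ in Theorem 1 are tight.
2. Unless P = NP, it has neither an $\exp_2(o(t^2))\,n^{O(1)}$-time algorithm nor a kernel with $\exp_2(o(t^2))$ vertices. At diameter 3 the same holds with $t$ in place of $t^2$.
3. It is NP-complete on graphs of constant pathwidth and constant feedback vertex number.

*Proof.* We have $\exp_3(o(\log\log N))=\exp_2((\log N)^{o(1)})$ and $\exp_2(o(\log\log N))\le N^{o(1)}$. With Theorem 2(a,b), this gives all the running-time bounds.

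The problem is in NP [1], so item 3 follows from Theorem 2(c). A kernel as in item 2, followed by a reduction back to 3-SAT, would shrink a formula to length $N^{o(1)}$ in polynomial time. Iterating would solve 3-SAT in polynomial time, as in [14]. ∎

For treedepth, the running-time and kernel lower bounds of [1] thus each rise by a full exponential, already at diameter 3. Double-exponential bounds for problems in NP appear in [1, 8, 9], and triple-exponential bounds are known higher in the polynomial hierarchy [10]. I know of no earlier tight triple-exponential bound for a natural problem in NP under a structural graph parameter. Our reductions use unbounded $k$, so item 3 does not subsume the result of [2], in which $k$ is also a parameter.

**Borrowed tools.** We use antichain addresses as in the set-representation gadget of [8], cover-free families [12], and the trade-off between path lengths and treedepth from [13]. As in [1], we force examples by the following observation:

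> **(F)** If $C'\subsetneq C$ are concepts, then in any solution $T(C)$ meets $C\setminus C'$.

## 2. The algorithm

### 2.1 A tree model

Compute an elimination forest of depth $t$, in time $2^{O(t^2)}n$ [11], and add a common root at depth 0. Fix a centre and a radius for each ball. Below each vertex $v$, attach one leaf representing the *point* $v$, and one leaf for each ball centred at $v$. The resulting tree $F$ has height $h=t+1$.

Let $F_x$ be the set of leaves in the subtree rooted at $x$. For leaves $a,b$, let $a\wedge b$ be the depth of their lowest common ancestor. Then
$$a\wedge c\ge\min(a\wedge b,\ b\wedge c).\tag{1}$$
This has the following consequence.

> **(S)** If $a,a'$ lie below distinct children of a node and $b\wedge a>b\wedge a'$, then $b$ lies below the same child as $a$.

Let $a_1,\dots,a_j=v$ be the ancestors of $v$ in the elimination forest. The *type* of the point $v$ is $\tau(v)=(\min(d(v,a_i),\rho+1))_{i\le j}$. The type of a ball consists of its radius and the type of its centre. There are $\Pi=(\rho+2)^{O(t)}$ possible types.

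Every path of $G$ contains a common ancestor of its ends. Hence, for every point $p$ and ball $C$,
$$p\in C\iff p\wedge C\ge\theta(\tau(p),\tau(C)).\tag{2}$$
Here $\theta$ is the first index at which the entries of the two distance sequences sum to at most the radius, or $\infty$ if there is none.

We may assume $k\le2\Pi$. Indeed, let $S$ be a set of points of one type, and let $p_1,p_2\in S$ minimise $p_1\wedge p_2$. By (1), $p\wedge C\ge\min(p_1\wedge C,p_2\wedge C)$ for every $p\in S$ and every ball $C$. So a ball containing $p_1,p_2$ contains $S$, and no teaching set needs more than two points of one type.

### 2.2 Few children are entered

A *pointer* of a map $T$ is a pair $(C,p)$ with $p\in T(C)$. It *enters* a node $y$ if $p\in F_y$ and $C\notin F_y$. Its *colour* is
$$\big(\tau(C),\ \tau(p),\ \{(\tau(q),\,q\wedge p):q\in T(C)-p\}\big).$$
There are at most $\Gamma=\Pi^22^{\Pi h}$ colours. Put $M=(2\Gamma k)^{4^h}$.

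**Lemma 4.** If there is a $k$-solution, then there is one in which every node has at most $M$ children entered by pointers.

*Proof.* Number the points, and choose a $k$-solution $T$ minimising the sum of the numbers of $p$ over all pointers $(C,p)$.

For nodes $x,y$, let $E(x,y)$ be the set of children of $y$ entered by a pointer whose ball lies in $F_x$. Let $e_d$ be the maximum of $|E(x,y)|$ over pairs whose depths sum to $d$. Then $e_{2h}=0$. We claim that
$$e_d\le\max\{k,\ \Gamma k\,e_{d+1}(e_{d+1}+2)\}.\tag{3}$$
This gives $2\Gamma k(e_d+1)\le\big(2\Gamma k(e_{d+1}+1)\big)^2$, so every $e_d$ is at most $M$. Taking $x$ to be the root then proves the lemma.

Fix $x,y$ with depth sum $d$. If $x$ is a leaf, then $|E(x,y)|\le k$. Otherwise, choose one witnessing pointer for each member of $E(x,y)$. At most $e_{d+1}$ witnesses have their ball below any one child of $x$. So there are witnesses $(C_1,p_1),\dots,(C_m,p_m)$ of one colour such that

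- $|E(x,y)|\le\Gamma e_{d+1}m$;
- $C_i\in F_{x_i}$ for distinct children $x_i$ of $x$;
- $(C_i,p_i)$ enters $y_i$, for distinct children $y_i$ of $y$.

Order them by increasing number of $p_i$.

Let $j>k$. Choose $i\le k$ with $T(C_j)\cap F_{y_i}=\emptyset$, which is possible because $|T(C_j)-p_j|<k$. Since $C_j\notin F_{y_j}$, we have $p_j\wedge C_j\le\operatorname{depth}(y)=p_i\wedge p_j$. So $p_i\in C_j$ by (1) and (2).

By minimality, replacing $p_j$ by $p_i$ in $T(C_j)$ creates a clash with some ball $C'$:
$$(T(C_j)-p_j)\cup\{p_i\}\subseteq C',\qquad T(C')\subseteq C_j.$$
As $T$ has no clash, $p_j\notin C'$. By (2) and (S), $C'\in F_{y_i}$. In particular, $C'\ne C_i$.

We next show that $T(C_i)\subseteq C'$. We know that $p_i\in C'$. For $q\in T(C_i)-p_i$, equality of colours gives a point $q'\in T(C_j)-p_j$ of the same type with $q'\wedge p_j=q\wedge p_i$. Then $q'\in C'$. Since $q'\notin F_{y_i}$, the number $e=q'\wedge C'$ is at most $\operatorname{depth}(y)$. All of $C',p_i,p_j$ lie in $F_y$. So (1) gives $q\wedge p_i=q'\wedge p_j\ge e$, and then $q\wedge C'\ge e$. By (2), $q\in C'$.

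Since $C_i$ and $C'$ do not clash, some $w\in T(C')$ is not in $C_i$. But $w\in C_j$, so $w\in F_{x_j}$ by (2) and (S). Thus $x_j\in E(y_i,x)$, unless $F_{y_i}$ meets $F_{x_j}$. For fixed $i$ this exception occurs for at most one $j$, because $C_i\in F_x\setminus F_{y_i}$ shows that $y_i$ is neither $x$ nor an ancestor of $x$.

Each $i\le k$ is therefore chosen for at most $e_{d+1}+1$ indices $j$. Hence $m\le k(e_{d+1}+2)$, which proves (3). ∎

### 2.3 Proof of Theorem 1

Lemma 4 lets us describe every pointer by a short relative address.

A *labelling* gives each non-root node a label in $\{0,\dots,M\}$, so that no two siblings share a nonzero label. The *name* of a leaf consists of its type and the word of labels on its root path.

A *request* of a ball $C$ is a pair $(j,\nu)$, where $\nu$ is a possible name of a point, such that

- the words of $\nu$ and $C$ agree in their first $j$ letters and differ in letter $j+1$;
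- all letters of $\nu$ after the $j$-th are nonzero;
- $j\ge\theta(\tau(\nu),\tau(C))$.

The request is *fulfilled* if a point $p$ named $\nu$ lies below the depth-$j$ ancestor of $C$. This point is then unique, $p\wedge C=j$, and $p\in C$.

A $k$-solution exists if and only if there are a labelling and at most $k$ fulfilled requests per ball that define a map with no clash. For the forward direction, take the solution of Lemma 4, give the entered children of each node distinct nonzero labels, and label all other nodes 0.

The *record* of a point is its name. The record of a ball is its name together with its set of requests. The number $R$ of possible records satisfies
$$\log R=O\big(k(\log\Pi+h\log M)\big)\le\Pi^2\,2^{O(h)}\le(\rho+2)^{O(t)}.$$

Suppose that $p$ fulfils the request $(j,\nu)$ of $C$, and that $C\wedge C'=i$. If $i\ne j$, then $p\wedge C'=\min(i,j)$. If $i=j$, then $p\wedge C'$ is the length of the longest common prefix of the words of $\nu$ and $C'$, because nonzero labels identify children. By (2), whether $C$ and $C'$ clash is therefore decided by a test that reads only $i$ and their two records.

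We now run a bottom-up dynamic program. For each node $x$ and each possible word on the path to $x$, compute all sets of records of $F_x$ attainable by labels and requests such that

- every request $(j,\nu)$ with $j\ge\operatorname{depth}(x)$ is fulfilled, and
- every two balls in $F_x$ pass the test.

For a leaf this is immediate. For an internal node, add the children one at a time and maintain the family of attainable unions. For each new child, try every label and every corresponding record set. Reject if the label is nonzero and already used, which can be read from the old records. Also reject if an old and a new ball record fail the test with $i=\operatorname{depth}(x)$. After the last child, discard each set that contains a request $(\operatorname{depth}(x),\nu)$ but no point record $\nu$.

Accept if some set survives at the root. The total time is $2^{O(R)}n^{O(1)}$, as claimed. Finally, every path in $G$ has fewer than $2^t$ vertices, so we may always take $\rho<2^t$. ∎

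## 3. A hard concept class

Replace each literal $\neg x$ of a 3-CNF formula by a new variable $x'$, and add the clause $\neg x\vee\neg x'$. This preserves satisfiability. So let $\varphi$ be a formula of length $N$ whose clauses have at most three literals, either all positive or all negative. We may assume that $N$ exceeds any fixed constant and that there are at least two variables and two clauses.

In the class below, a clause selects a variable by putting it in its teaching set. The *other* members of that teaching set certify that the variable occurs in the clause. They come from a universe of size $O(\log^3N)$, and this universe can itself be addressed through $O(\log\log N)$ vertices. These two levels of addressing give the extra exponential.

### 3.1 Individual budgets

Index the variables by distinct binary strings of length $\lambda=\lceil\log N\rceil$. Let $U=([\lambda]\times\{0,1\})^3$, with any linear order. For a variable $i$, let $\Sigma_i\subseteq U$ consist of the triples whose three (position, bit) pairs all agree with $i$. For a clause $j$, let $U_j$ be the union of the sets $\Sigma_i$ over its variables. Then
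$$\Sigma_i\subseteq U_j\iff i\text{ occurs in clause }j.\tag{4}$$
Indeed, if $i$ does not occur, three positions suffice to distinguish it from all variables of the clause.

The points are the elements of $U$, the truth values $\mathsf T,\mathsf F$, a set $P=\{p_i\}$ indexed by the variables, and a set $Q=\{q_j\}$ indexed by the clauses. Let $f_j$ be $\mathsf F$ for a positive clause and $\mathsf T$ for a negative clause.

Each concept has a *budget* bounding the size of its teaching set. The *primary* concepts are:

| Concept | Budget |
|---|---|
| $K_j=\{q_j,f_j\}\cup P\cup U$ | $\lvert U_j\rvert+2$ |
| $V_i=\{p_i,\mathsf T,\mathsf F\}\cup Q\cup U$ | $2$ |
| $S_{i,u}=\{p_i\}\cup Q\cup(U-u)$, for $u\in\Sigma_i$ | $1+\lvert\{u'\in\Sigma_i:u'<u\}\rvert$ |

The *auxiliary* concepts, each with budget $|U|+6$, are
$$K_j-q_j,\quad K_j-u\ \ (u\in U_j),\quad K_j\setminus P,\quad V_i-p_i,\quad V_i\setminus\{\mathsf T,\mathsf F\},\quad S_{i,u}-p_i.$$
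Equal sets are identified.

**Lemma 5.** There is a map with no clash that respects the budgets if and only if $\varphi$ is satisfiable.

*Proof.* Let $T$ be such a map. By (F) and the budgets,
$$T(V_i)=\{p_i,\operatorname{val}(i)\},\qquad T(K_j)=\{q_j,p_{i(j)}\}\cup U_j\tag{5}$$
for some truth values $\operatorname{val}(i)$ and some variables $i(j)$.

Fix $i$. By (F), each $T(S_{i,u})$ contains $p_i$. For distinct $u,u'\in\Sigma_i$, we need $u'\in T(S_{i,u})$ or $u\in T(S_{i,u'})$. These requirements use $|\Sigma_i|+\binom{|\Sigma_i|}{2}$ examples, which is the whole budget of these concepts. Hence $T(S_{i,u})\subseteq\{p_i\}\cup U\subseteq K_j$ for all $j$.

Now take $i=i(j)$. For each $u\in\Sigma_i$ we must have $T(K_j)\not\subseteq S_{i,u}$, which means $u\in U_j$. By (4), $i$ occurs in clause $j$. Also $T(K_j)\subseteq V_i$, so $\operatorname{val}(i)\ne f_j$. Thus val satisfies $\varphi$.

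Conversely, let val satisfy $\varphi$, and let $i(j)$ be a variable satisfying clause $j$. Use (5), and put $T(S_{i,u})=\{p_i\}\cup\{u'\in\Sigma_i:u'<u\}$. Pairs of primary concepts are separated as follows.

- $K_j$ is separated from $K_{j'}$ by $q_j$, and from concepts with variable index $i\ne i(j)$ by $p_{i(j)}$.
- $K_j$ is separated from $V_{i(j)}$ by $\operatorname{val}(i(j))$, and from $S_{i(j),u}$ by $u$.
- Concepts with different variable indices $i,i'$ are separated by $p_i$.
- $V_i$ and $S_{i,u}$ are separated by $\operatorname{val}(i)$, and $S_{i,u}$ and $S_{i,u'}$ by $\min(u,u')$.

For an auxiliary concept $A$, obtain $T(A)$ from $A$ by keeping only two points of $P$ if $P\subseteq A$, and only two points of $Q$ if $Q\subseteq A$. Every concept meets each of $P,Q$ in nothing, one point, or everything. So $T(A)$ respects the budget, and every concept containing $T(A)$ contains $A$.

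A clash involving $A$ therefore needs a primary $B$ with $T(B)\subseteq A\subsetneq B$. If $B=K_j$, then $A\cap Q=\{q_j\}$. So $A$ is $K_j-u$ or $K_j\setminus P$, and neither contains $T(K_j)$. Otherwise $A\cap P=\{p_i\}$, so $A=V_i\setminus\{\mathsf T,\mathsf F\}$. This set does not contain $T(V_i)$ and is contained in no $S_{i,u}$. ∎

### 3.2 A uniform budget

Put $k=|U|+8=\Theta(\log^3N)$, and add new points $W=\{w_1,\dots,w_k\}$. Replace each concept $B$ of budget $b$ by $B\cup W$ and the sets $B\cup(W-w_l)$ for $l\le k-b$. Call the resulting class $\mathcal K$.

**Lemma 6.** $\mathcal K$ has a $k$-solution if and only if $\varphi$ is satisfiable. In that case, it has one in which every teaching set contains a point of $W$ and a point outside $W$.

*Proof.* By (F), $T(B\cup W)$ contains $w_1,\dots,w_{k-b}$. So the sets $T(B\cup W)\setminus W$ form a map as in Lemma 5.

Conversely, take the map constructed in Lemma 5, whose sets are nonempty. Give each concept $C$ derived from $B$ the set $T(B)\cup(C\cap\{w_1,\dots,w_{k-b}\})$. The first part separates concepts derived from different sets $B$. The second separates those derived from the same $B$, and it is nonempty because $k-b\ge2$. ∎

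### 3.3 Portals

Let $D,s\ge1$ be integers with $(D+1)^s\ge k$. We define a set of *portals* and values $\alpha(C,x),\beta(p,x)\in\{0,\dots,D\}$ such that, for all $C\in\mathcal K$ and all points $p$,
$$p\in C\iff\alpha(C,x)>\beta(p,x)\text{ for some portal }x.\tag{6}$$
Unless stated otherwise, $\alpha=0$ and $\beta=D$.

- Each $Z\in\{P,Q,\{\mathsf T\},\{\mathsf F\}\}$ has one *global* portal. There $\beta=0$ for the points of $Z$, and $\alpha=D$ for the concepts containing $Z$.
- Each $p\in P$ has one *local* portal. There $\beta=0$ for $p$, and $\alpha=D$ for the concepts with $C\cap P=\{p\}$. The same is done for $Q$.
- Each $Z\in\{U,W\}$ has $2s$ global portals. On them, the points of $Z$ get distinct $\beta$-vectors of the form $(a_1,\dots,a_s,D-a_1,\dots,D-a_s)$. A concept containing $Z$ gets the $\alpha$-vector $(D,\dots,D)$. A concept with $Z\setminus C=\{p\}$ gets the vector of $p$.

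Every concept misses at most one point of $U$ and at most one of $W$, and the vectors used for each of these sets form an antichain. So (6) holds.

The *link graph* has the concepts, points and portals as vertices. It has an edge $Cx$ when $\alpha(C,x)>0$, and an edge $px$ when $\beta(p,x)<D$. Each concept and each point is adjacent to at most one local portal. So deleting the $4s+4$ global portals leaves a disjoint union of stars.

### 3.4 Generators

It remains to realise $\mathcal K$ by balls while keeping all the other balls easy to teach. We use the following extension of the diametral-pair argument for trees in [1].

**Lemma 7.** Let $G-X$ be a forest. Suppose that the vertices of $Y\subseteq V(G)$ have at most $\pi$ distinct distance vectors $(d(y,x))_{x\in X}$. Then every $S\subseteq Y$ has a *generator* of size at most $2\pi$: a subset $S'\subseteq S$ such that every ball containing $S'$ contains $S$.

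*Proof.* Treat each distance vector separately. So assume that all vertices of $S$ have the same vector and that $|S|\ge2$. Then $S\cap X=\emptyset$. Choose $a,b\in S$ at maximum distance in $G-X$, allowing $\infty$, and suppose $a,b\in B_r(v)$.

If a shortest path from $v$ to $a$ or to $b$ meets $X$, then $S\subseteq B_r(v)$. Otherwise $v,a,b$, and hence all of $S$, lie in one tree of $G-X$. In a tree, the maximum distance from a vertex to $S$ is attained at a member of any diametral pair of $S$. So again $S\subseteq B_r(v)$. ∎

## 4. Diameter three: proof of Theorem 2(a)

Take the link graph with $D=1$ and $s=\lceil\log k\rceil$. Obtain $G$ by adding

- a new point $p^*$;
- a new global portal $z$, adjacent to all points;
- a vertex $o$, adjacent to all concepts and all portals.

The edge $oz$ dominates $G$, so the diameter is at most 3. Let $X$ consist of $o$ and the global portals. Then $G-X$ is a union of stars, so $t\le|X|+2=O(\log\log N)$.

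By (6), the ball of radius 2 around a concept vertex $C$ consists of $B_1(o)$ and the points of $C$. Call these balls *main*. Restricting to them turns a $k$-solution for $\mathcal B(G)$ into one for $\mathcal K$.

Conversely, give the main balls the teaching sets of Lemma 6, and let each singleton teach itself. Call the remaining balls *ordinary*. With $x$ a portal, $C$ a concept and $p$ a point, they are
$$B_1(o),\quad B_2(x)=B_1(o)\cup B_1(x),\quad B_1(x),\quad B_1(C),\quad B_1(p),\quad B_2(p)\ \ (p\ne p^*).$$
The list includes $V(G)=B_2(z)$ and $B_2(p^*)=B_1(z)$.

Let $Y$ consist of $o$, all portals, $P\cup Q$, and one distinguishing vertex for each pair of distinct sets among $B_1(o)$ and the balls $B_2(x)$ with $x$ global.

*Ordinary balls have distinct traces on $Y$.* Only the first two kinds contain all portals. Among them, $B_2(x)$ for a local $x$ is identified by its single point of $P\cup Q$, and the others are distinguished by construction. The other four kinds are told apart as follows.

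- $B_1(x)$ contains $o$ and exactly one portal.
- $B_1(C)$ contains $o$ and at least two portals, but not $z$.
- $B_1(p)$ does not contain $o$.
- $B_2(p)$ contains $o$, $z$ and another portal.

Within each of these four kinds, the portals of a ball determine it.

All local portals have the same distance vector to $X$. So do all points of $P$, and all points of $Q$. Hence $Y$ has $O(s^2)$ distance vectors. Give each ordinary ball $B$ a generator of $B\cap Y$, any two vertices of $B$, and $p^*$ if $p^*\in B$. This uses $O(\log^2k)\le k$ vertices.

Two clashing ordinary balls would have the same trace on $Y$, so there are none. Singletons clash with nothing, since all other teaching sets have at least two elements.

Finally, suppose that an ordinary ball contains the teaching set of a main ball. Then it contains a point of $W$ and a point outside $W$. By the list above, it contains $p^*$. So its teaching set contains $p^*$, which lies in no main ball. Thus we have a $k$-solution for $\mathcal B(G)$. ∎

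## 5. Long paths: proof of Theorem 2(b,c)

**Proposition 8.** Let $D\ge6$ and $(D+1)^s\ge k$. In time $(ND^s)^{O(1)}$ one can construct an integer $k'$, a graph $G$ of diameter $O(D)$, and a set $X$ of $O(s)$ vertices such that

- $G-X$ arises from a forest of bounded height by replacing edges with paths of length $O(D)$;
- $\mathcal B(G)$ has a $k'$-solution if and only if $\mathcal K$ has a $k$-solution.

Such a graph has treedepth $O(s+\log D)$, and its pathwidth and feedback vertex number are $O(s)$. Theorem 2(b) follows with $s=\lceil\sqrt{\log k}\rceil+3$ and $D=2^s$. Theorem 2(c) follows with $s=3$ and $D=2\lambda+6$. In both cases $D^s=k^{O(1)}$.

The left part of $G$ will realise $\mathcal K$. The right part forces the balls representing $\mathcal K$ to spend all but $k$ of a much larger budget.

### 5.1 Construction

**Left part.** In the link graph, replace each edge $cx$, with $c\in\mathcal K$, by a path of length $6D-3\alpha(c,x)$. Replace each edge $px$ by a path of length $6D+3\beta(p,x)$. Join a new vertex $o$ to every concept and every point by a path of length $6D$. Call this graph $H$.

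All these paths have length between $3D$ and $9D$. Hence $H$ has diameter at most $30D$, and by (6),
$$d(c,o)=6D,\qquad d(c,p)=12D\ \text{ if }p\notin c,\qquad d(c,p)\le12D-3\ \text{ if }p\in c.\tag{7}$$

**Addresses.** Put $L=300D$, $s'=\kappa s$ and $m=2s'+1$, where $\kappa$ is an absolute integer constant chosen at the end. Let
$$A_0=\{(a_1,\dots,a_{s'},D-a_1,\dots,D-a_{s'},D):1\le a_i\le D-1\}.$$
Let $A_1=\{e^1,\dots,e^m\}$, where $e^i$ has entry 0 in coordinate $i$ and $D$ elsewhere. Put $A=A_0\cup A_1$ and $*=(D,\dots,D)$.

**Right part.** Take new vertices $g_1,\dots,g_m$, called *gates*. Join a new vertex $z$ to each gate by a path of length $L$. For $b\in A_0$, join a new vertex $y_b$ to each $g_i$ by a path of length $L+b_i$. For $b=e^i$, join a new vertex $y_b$ to $g_i$ alone, by a path of length $L$.

**Bridges.** For each $c\in\mathcal K$ and $a\in A\cup\{*\}$, add a vertex $\xi_{c,a}$. Join it to $c$ by a path of length $L$ (the *neck*) and to each $g_i$ by a path of length $L-a_i$ (the *legs*). These paths form a *bridge*. For an interior vertex $v$ of the bridge, meaning one other than $c$ and the gates, let $\ell(v)$ be its distance from $c$ within the bridge.

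The graph built so far is the *core*. Each of its vertices is within $4L$ of $o$, so its diameter is at most $\Lambda=8L$.

All paths added outside $H$ have length between $L-D$ and $L+D$. So distances within $H$ are unchanged. Comparing direct routes gives $d(c,g_i)=d(\xi_{c,a},z)=2L-D$ and
$$d(\xi_{c,a},y_b)\ \begin{cases}=2L&\text{if }a=b,\\ \le2L-1&\text{if }a\ne b,\\ \le2L-3&\text{if }a=*.\end{cases}\tag{8}$$
Indeed, this distance is $2L+\min(b_i-a_i)$, with the minimum over the gates joined to $y_b$.

For an interior vertex $v$ of the bridge $(c,a)$ we need two more facts.

- **(B1)** If $\ell(v)\le1.8L$, then $d(v,w)=\ell(v)+d(c,w)$ for all $w\in H$. This route has length at most $1.9L$, whereas a route through a gate has length at least $2L-D$.
- **(B2)** If $\ell(v)\ge1.5L$ and $v$ lies on the leg to $g_i$, then $d(v,y_b)=d(v,g_i)+L+b_i$ for all $b\in A_0$. This route has length at most $1.5L+D$, whereas a route through $\xi_{c,a}$ has length at least $2.5L-D$.

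**Tails.** Put $R=10\Lambda$. Complete $G$ by attaching pendant paths, called *tails*, as follows.

| Root | Length |
|---|---|
| each point $p$ | $R+2-L-12D$ |
| each $y_b$ | $R-2L$ |
| each concept $c$ | $2\Lambda$ |
| $o$ and $z$ | $12\Lambda$ |

The tails at $o$ and $z$ are the *rulers*. The far end of a tail is its *tip*. The *top* of a ball on a tail is its vertex on that tail farthest from the root.

Set $k'=k+|A|+2$. Let $X$ consist of the global portals, $o$ and the gates. The claims about size, diameter and $G-X$ follow directly from the construction.

### 5.2 From $\mathcal B(G)$ to $\mathcal K$

Let $\xi'_{c,a}$ and $\xi''_{c,a}$ be the neck vertices at distances 1 and 2 from $\xi_{c,a}$. Put $M_c=B_R(\xi'_{c,*})$.

By (7), (8) and (B1), $M_c$ misses exactly the tips of the tails at points $p\notin c$, together with final segments of the rulers that do not depend on $c$. Moreover, every tip in $M_c$ is within distance $R-2$ of the centre. The following balls are therefore proper subsets of $M_c$.

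- For $a\in A$, the ball $B_R(\xi'_{c,a})$ loses only the tip of the tail at $y_a$.
- $B_{R-1}(\xi''_{c,*})$ loses only two vertices of the $z$-ruler.
- $B_{R-1}(\xi_{c,*})$ loses only two vertices of the $o$-ruler and two non-tip vertices of the tail at each $p\notin c$.

These $|A|+2$ differences are pairwise disjoint and contain no tip of a point tail. By (F), in any $k'$-solution the set $T(M_c)$ contains at most $k$ tips of point tails. The balls $M_c$ agree outside these tips, so we obtain a $k$-solution for $\mathcal K$.

### 5.3 From $\mathcal K$ to $\mathcal B(G)$

Let $T$ be a $k$-solution for $\mathcal K$.

Let $Y$ consist of $H$ with its tails, the gate-to-$z$ paths with the $z$-ruler, and, for $b\in A_1$, the path to $y_b$ with its tail. Every vertex of $H$ or of its tails is equidistant from all gates. So its distance vector to $X$ is determined by $4s+6$ numbers, each $O(D)$. The rest of $Y$ has $O(mD)$ vertices. By Lemma 7, every subset of $Y$ has a generator of size
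$$D^{O(s)}+O(mD).\tag{9}$$
Here and below, the implied constants do not depend on $\kappa$.

Call the components of $G-Y$ *pieces*. A piece is either the interior of a bridge, or a vertex $y_b$ with $b\in A_0$ together with its tail and the interiors of its paths to the gates. Each piece has $O(mD)$ vertices, and its outside neighbours are concepts or gates.

**Classes of balls.** For a ball $B$, let $h_o$ and $h_z$ be the distances of its tops on the two rulers from their roots, with value $-\infty$ if it misses the ruler. Put these tops into its teaching set. Clashing balls then have the same pair $(h_o,h_z)$. So it suffices to find a $(k+|A|)$-solution for each *class* of balls with a fixed pair. Put $\mu=\min(h_o,h_z)$.

Fix a centre and radius for each ball. A ball meeting the core is the union of some $B_\rho(v)$, with $v$ in the core, and possibly an initial segment of the tail at $v$. Here $v$ is the centre, or the root of the tail containing the centre. At least one ruler is not rooted at $v$, so $\mu\le\rho$. If $\rho\ge\Lambda$, then also $\mu\ge\min(12\Lambda,\rho-\Lambda)$.

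**Case 1: $\mu\ge11\Lambda$.** Every ball in the class contains everything outside the rulers. So the class has at most one member.

**Case 2: $\mu\le\Lambda$.** Each ball $B$ in the class misses the core or has $\rho\le2\Lambda$. Give it a generator of $B\cap Y$, together with all its vertices in the piece containing its centre, if there is one. The size is of the form (9). We show that every ball $B'$ containing this set contains $B$, which excludes clashes within the class.

Only a vertex $w\in B$ in another piece needs checking. A shortest path from the centre to $w$ passes through a concept or gate $u$. So $w\in B_\sigma(u)\subseteq B$ for some $1\le\sigma\le2\Lambda$.

The set $Y$ contains a pendant path at $u$ of length at least $2\Lambda$; for $u=g_i$, this is the path through $y_{e^i}$. It also contains a shortest path from $u$ to the tip of a ruler. The vertices at distance $\sigma$ from $u$ on these two paths lie in $B\cap Y$, and hence in $B'$. Since $u$ separates them, the centre of $B'$ reaches one of them only through $u$. Thus $B'\supseteq B_\sigma(u)$, and $w\in B'$.

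**Case 3: $\Lambda<\mu<11\Lambda$.** Now $\Lambda<\rho<12\Lambda$. Every ball in the class contains the core and meets each tail in an initial segment.

The value $\psi=h_z-h_o$ is constant on the class and locates $v$. Define $\psi(v)=d(v,o)-d(v,z)$. Then $\psi=\psi(v)$, except that $\psi\le\psi(o)$ when $v=o$ and $\psi\ge\psi(z)$ when $v=z$. All concepts have the value $\psi_0=7D-3L$, and all gates have the value $\psi_1=L+5D$.

- If $v\in H$, a shortest path to $z$ passes through a concept, so $\psi(v)\le\psi_0$.
- If $v$ is in the right part, a shortest path to $o$ passes through a gate, so $\psi(v)\ge\psi_1$.
- If $v$ is interior to a bridge and $\ell=\ell(v)$, then $\ell+5D\le d(v,o)\le\ell+6D$ and $3L-D-\ell\le d(v,z)\le3L-\ell$. Hence
$$\psi_0+2\ell-2D\le\psi(v)\le\psi_0+2\ell.\tag{10}$$
On the neck the upper bound is attained. So $\psi(v)>\psi_0$ throughout the interior of the bridge.

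We distinguish three subcases.

*Case 3a: $\psi\le\psi_0$, or $\psi_0+3L<\psi<\psi_1$.* In the first range, $v\in H$, so $v$ is equidistant from the gates. In the second, (10) shows that (B2) applies.

In each range, the trace of a ball on the union of the tails at $y_b$, $b\in A_0$, is determined by an index $i$ and the number $\rho-d(v,g_i)$. So only $O(mD)$ such traces occur in the class.

Give $B$ a generator of $B\cap Y$. For each occurring trace that does not contain the trace of $B$, add a vertex witnessing this. The size is of the form (9). Two clashing balls would agree on $Y$, on these tails and on the core, and so would be equal.

*Case 3b: $\psi_0<\psi\le\psi_0+3L$.* By (10), $v$ is interior to a bridge $(c,a)$ and (B1) applies. So on $H$ and its tails the ball agrees with $B_\sigma(c)$, where $\sigma=h_o+6D$ is constant on the class.

Give the ball its tops on the tails at all $y_b$ and at all $p\in T(c)$. These are at most $|A|+k$ vertices.

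Suppose that two balls, with concepts $c$ and $c'$, clash. They agree on the core, the rulers and the tails at all $y_b$. So they differ on a point tail or a concept tail. This implies $c\ne c'$. It also implies $\sigma<R+2-L$, since otherwise both balls contain all those tails.

As $T$ has no clash, we may assume that some $p\in T(c)$ is not in $c'$. By (7), the second ball misses the tip of the tail at $p$, and the first reaches strictly farther along that tail. So the top of the first ball is not in the second, a contradiction.

*Case 3c: $\psi\ge\psi_1$.* We claim that $v$ is equidistant from all concepts. If $v$ is in the right part, this follows from $d(c,g_i)=2L-D$.

Otherwise, (10) puts $v$ on a leg at distance $\delta\le D$ from its gate. Then $d(v,z)=L+\delta$, so $d(v,o)\ge2L+5D+\delta$. By (7), every concept is at distance at least $2L-D+\delta$ from $v$. The route through the gate attains this bound, which proves the claim.

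Every path from $v$ enters $H$ at a concept. So $h_o$ determines the trace of the ball on $H$ and its tails. The balls of the class therefore differ only on the tails at the $y_b$, and their $|A|$ tops on those tails separate them.

**Choice of $\kappa$.** We have $|A|\ge(D-1)^{\kappa s}\ge D^{\kappa s/2}$ and $m=2\kappa s+1$. So for a large enough absolute constant $\kappa$, all the sizes of the form (9) are at most $|A|$, for every $D\ge6$ and $s\ge1$. Every class then has a $(k+|A|)$-solution. This proves Proposition 8 and completes the proof of Theorem 2. ∎
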